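# Motives of singular moduli spaces on K3 surfaces and in 2-Calabi–Yau categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floccari, Fu and Zhang conjectured that the motive of any moduli space of semistable objects on a K3 or abelian surface is generated by the motive of the surface. They made the same conjecture for stable loci, for crepant resolutions, and for non-commutative surfaces, and they proved it in O'Grady's ten-dimensional case. We prove these conjectures for every Mukai vector, with no genericity assumption on the stability condition. We also bound the power of the surface that is needed, and we lift the intersection cohomology of these moduli spaces to a Chow motive generated by the surface.

## 1. Introduction

We work over $\mathbb C$. Motives, Chow groups and cohomology have rational coefficients.

### 1.1. Setting

Let $Y$ be a connected smooth projective variety. Let $\mathcal A\subset D^b(Y)$ be a nonzero admissible subcategory which is 2-Calabi–Yau: its Serre functor is isomorphic to $[2]$ as a Fourier–Mukai functor.

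This includes $D^b(S,\alpha)$ for a K3 or abelian surface $S$ with a Brauer class $\alpha$. In that case take for $Y$ a Severi–Brauer variety over $S$ [Be]. Its motive is a sum of Tate twists of that of $S$, so $Y$ may be replaced by $S$ in all statements below.

Let $\mathcal P\subset\mathcal A$ be the category of semistable objects of a fixed phase for a Bridgeland stability condition. On a surface we also allow Gieseker semistable twisted sheaves with fixed reduced Hilbert polynomial.

We assume that moduli spaces exist in the usual sense. For each Mukai vector $v$, the objects of $\mathcal P$ with vector $v$ form an open substack $\mathfrak M_v$, of finite type, of the stack of objects of $\mathcal A$. This stack has a proper good moduli space
$$\pi:\mathfrak M_v\to\mathcal M_v,$$
whose points are the polystable objects. This is classical for Gieseker stability. It is known for the distinguished component of stability conditions on twisted K3 and abelian surfaces and on the Kuznetsov components of cubic and Gushel–Mukai fourfolds [AHLH, B+, PPZ].

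Let $j:U_v\hookrightarrow\mathcal M_v$ be the stable locus. Consider a polystable object $\bigoplus_{i=1}^r S_i^{n_i}$, where the $S_i$ are pairwise non-isomorphic stable objects with vectors $v_i$. Its *type* is the unordered list $\tau=(v_i,n_i)_{i=1}^r$. The points of type $\tau$ form a *stratum* $Z_\tau\subset\mathcal M_v$.

### 1.2. Previous results

Suppose first that $\mathcal M_v=U_v$ is smooth and projective. Bülles [Bü], using Markman's formula for the diagonal [Ma, MZ], proved for surfaces that $\mathfrak h(\mathcal M_v)$ is a summand of a sum of twists of $\mathfrak h(S^{\dim\mathcal M_v})$. Floccari–Fu–Zhang [FFZ, Theorem 5.3] extended the generation statement to 2-Calabi–Yau categories. Fu–Laterveer–Vial [FLV] halved the exponent in the K3 case.

For singular moduli spaces, Conjectures 1.2, 1.7 and 5.4 of [FFZ] predict the following.

* The Voevodsky motives $M$ and $M_c$ of $U_v$ and $\mathcal M_v$ lie in the thick tensor subcategory generated by $M(Y)$.
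* The Chow motive of any crepant resolution of $\mathcal M_v$ lies in the pseudo-abelian tensor subcategory generated by $\mathfrak h(Y)$.

Theorems 1.3 and 1.8 of [FFZ] prove this for $v=2v_0$ with $v_0^2=2$ and generic stability, on a surface or a very general cubic fourfold. The proof uses O'Grady's explicit resolution. Floccari [Fl] later treated O'Grady's six-dimensional Albanese fibres.

The results I know for arbitrary Mukai vectors are cohomological. They include Davison's purity theorem [Da] and the extension of Markman's generation theorem in [D+]. To my knowledge the conjectures were open already for $v=mv_0$ on a K3 surface with $m\ge2$, $v_0^2\ge2$ and $(m,v_0^2)\neq(2,2)$. For a generic polarization these spaces have no crepant resolution [KLS].

### 1.3. New results

Let $\mathcal T_k$ be the thick subcategory of Voevodsky's geometric motives generated by the objects $M(Y^k)(a)$, $a\in\mathbb Z$. A Chow motive lies in $\mathcal T_k$ exactly when it is a summand of a finite sum $\bigoplus_i\mathfrak h(Y^k)(a_i)$; see (W4) in §6. Put
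$$\varepsilon=\tfrac12\ \text{ if }H^{\rm odd}(Y)=0,\qquad \varepsilon=1\ \text{ otherwise.}$$

**Theorem A.** *Let $v$ be any Mukai vector with $\mathcal M_v\ne\emptyset$, and put $k=\varepsilon\dim\mathcal M_v$.*

1. *If $X\subset\mathcal M_v$ is a locally closed union of strata, then $M(X)$ and $M_c(X)$ lie in $\mathcal T_k$. In particular this holds for $X=\mathcal M_v$ and $X=U_v$.*
2. *There is a Chow motive in $\mathcal T_k$ whose Betti realization is the intersection cohomology $IH^*(\mathcal M_v)$.*
3. *If a smooth projective variety $\widetilde{\mathcal M}$ is a crepant resolution of $(\mathcal M_v)_{\rm red}$, or of one of its connected components, then $\mathfrak h(\widetilde{\mathcal M})\in\mathcal T_k$.*

*In particular, Conjectures 1.2, 1.7 and 5.4 of [FFZ] hold in the setting of §1.1.*

For a K3 surface the exponent cannot be lowered in general. Indeed $h^{2k,0}(S^{[k]})=1$, while only Hodge types with $|p-q|\le 2k-2$ occur in $\mathcal T_{k-1}$.

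**Corollary B.** *Suppose the Hodge conjecture holds for $Y^k$. Then it holds for every $\widetilde{\mathcal M}$ as in (3). Moreover, for every $X$ as in (1) and every $l$, the cycle map*
$$\mathrm{CH}_l(X)\to\operatorname{Hom}_{\rm MHS}\big(\mathbb Q(l),H^{BM}_{2l}(X)\big)$$
*is surjective.*

The hypothesis holds for all abelian surfaces [MoZ]. It has been announced for all K3 surfaces in [OA], which we do not use.

**Method.** Markman's formula makes the map $M(U_v)\to M_c(U_v)$ zero modulo $\mathcal T_k$. We show that it is also an isomorphism modulo $\mathcal T_k$, by controlling $j_*\mathbb Q$ along each stratum. This takes two steps. First, the stable locus of every affine quiver variety has a mixed Tate motive (§3). Second, the singularities along a stratum have no monodromy once the stable summands are ordered (§4).

## 2. Motivic preliminaries

A *space* is a separated algebraic space of finite type over $\mathbb C$. Motives ignore nilpotents, and subsets carry their reduced structure.

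We write $\mathrm{DM}(X)$ for constructible Beilinson motives. We use the six operations and étale descent [CD], their extension to algebraic spaces [Kh], and their compatibility with Betti realization [Ay]. For $p:X\to\operatorname{Spec}\mathbb C$ put $\Gamma(X,F)=p_*F$ and $\Gamma_c(X,F)=p_!F$. We omit $F$ when $F=\mathbb Q$.

The objects $\Gamma(X)$ and $\Gamma_c(X)$ are dual to $M(X)$ and $M_c(X)$. For $X$ smooth and projective we identify $\mathfrak h(X)$ with $\Gamma(X)$. Each $\mathcal T_k$ is stable under duality, and
$$\mathcal T_k\subset\mathcal T_{k+1},\qquad \mathcal T_k\otimes\mathcal T_l\subset\mathcal T_{k+l}.$$

An object of $\mathrm{DM}(X)$ is *Tate* if it lies in the thick subcategory generated by the $\mathbb Q(a)$. A space $X$ is *Tate* if $\Gamma_c(X)$ is Tate.

**Lemma 2.1.**

* (a) *Products of Tate spaces are Tate. If $Z\subset X$ is closed and two of $X$, $Z$, $X\setminus Z$ are Tate, so is the third.*
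* (b) *If $P\to B$ is a torsor under a vector bundle, then $P$ is Tate if and only if $B$ is.*
* (c) *Let $P\to B$ be finite and surjective, with a finite group acting on $P$ over $B$, transitively on the fibres. If $P$ is Tate, so is $B$.*
* (d) *If $P\to B$ is a torsor under a connected linear algebraic group $H$, then $P$ is Tate if and only if $B$ is.*

*Proof.* Parts (a) and (b) are the Künneth formula, localization and homotopy invariance. In (c), $\Gamma_c(B)$ is the invariant summand of $\Gamma_c(P)$.

For (d), first let $H=\mathbb G_m$. There is a triangle
$$\Gamma_c(P)\to\Gamma_c(B)(-1)[-2]\xrightarrow{c_1}\Gamma_c(B).$$
So $P$ is Tate if $B$ is. If $P$ is Tate, then $c_1$ is an isomorphism modulo Tate motives. It is also nilpotent, because the torsor is trivial on the pieces of a finite stratification. Hence $B$ is Tate.

With (b), this settles connected solvable groups. In general let $H_0\subset H$ be a Borel subgroup. Then $P$ is Tate if and only if $P/H_0$ is. Chern classes of characters of $H_0$ generate the rational Chow ring of $H/H_0$. By Leray–Hirsch, which can be checked étale locally on $B$, the motive $\Gamma_c(P/H_0)$ is a nonempty finite sum of twists and shifts of $\Gamma_c(B)$. ∎

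The next lemma is a form of Springer's homotopy lemma.

**Lemma 2.2.** *Let $\Lambda$ be an affine variety with a $\mathbb G_m$-action contracting it to a point $0$. Let $j:O\hookrightarrow\Lambda$ be an invariant open subset. Then $(j_*\mathbb Q)|_0\simeq\Gamma(O)$.*

*Proof.* Let $F$ be the extension by zero of $(j_*\mathbb Q)|_{\Lambda\setminus0}$. We must show that $\Gamma(\Lambda,F)=0$.

Let $a,p:\mathbb A^1\times\Lambda\to\Lambda$ be the action and the projection. By smooth base change, $a^*F$ is the extension by zero of $p^*F|_{\mathbb G_m\times\Lambda}$. This gives a map $a^*F\to p^*F$, and hence an endomorphism
$$\Gamma(\Lambda,F)\to\Gamma(\mathbb A^1\times\Lambda,a^*F)\to\Gamma(\mathbb A^1\times\Lambda,p^*F)=\Gamma(\Lambda,F).$$
Restriction to $1\in\mathbb A^1$ shows that it is the identity. Restriction to $0$ shows that it is zero. ∎

The following lemma glues the filtration of Tate motives by twists, which goes back to Levine [Le].

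**Lemma 2.3.** *Let $g:P\to B$ be a morphism of smooth connected spaces which is surjective on étale fundamental groups. Suppose that $F\in\mathrm{DM}(B)$ is étale locally Tate and that $g^*F$ is Tate. Then $F$ is Tate.*

*Proof.* On a smooth connected space, $R\operatorname{Hom}(\mathbb Q,\mathbb Q(b))$ is zero for $b<0$ and is $\mathbb Q$ for $b=0$.

Choose $a'\le a$ so that the twists $\mathbb Q(b)$ with $a'\le b\le a$ generate $g^*F$, and generate $F$ étale locally. Let $e^*$ be the natural functor from complexes of étale sheaves of $\mathbb Q$-vector spaces to motives, and let $e_*$ be its right adjoint. Put $K_a=e_*(F(-a))$, and let $F'$ be the cone of $e^*K_a(a)\to F$. The following statements hold for the generators $\mathbb Q(b)$, and therefore for $F$.

* Wherever $F$ is generated by twists in $[a',a]$, the complex $K_a$ is constant with finite-dimensional total cohomology, and $F'$ is generated by twists in $[a',a-1]$.
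* The construction commutes with pullback between smooth spaces.

Repeating the construction writes $F$ as a finite iterated extension of objects $e^*K_b(b)$. The cohomology sheaves of $K_b$ are étale locally constant. Since $B$ is normal, they are representations of $\pi_1^{\text{ét}}(B)$ with finite image. Their pullbacks to $P$ are trivial, because $g^*F$ is Tate. So they are trivial, and $F$ is Tate. ∎

## 3. Simple modules over preprojective algebras

Let $Q$ be any finite quiver, with loops allowed, and let $d$ be a dimension vector. Put $G_d=\prod_i\mathrm{GL}_{d_i}$ and $\mathfrak g=\operatorname{Lie}G_d$. Let $A$ be the vector space of representations of $Q$ on the graded space $\mathbb C^d$. The moment map is
$$\mu:A\times A^*\to\mathfrak g^*,\qquad \mu(x,\xi)(\varphi)=\langle\xi,\varphi\cdot x\rangle .$$
Its zero set $R_d$ is the variety of modules over the preprojective algebra with underlying space $\mathbb C^d$. The quotient $X_d=R_d/\!\!/G_d$ parametrizes semisimple modules.

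Let $R_d^s$ and $X_d^s$ be the open loci of simple modules. They are smooth, and $R_d^s\to X_d^s$ is a torsor under $G_d/\mathbb G_m$.

**Theorem 3.1.** *The variety $X_d^s$ is Tate.*

The first step adapts a device familiar from point counts and computations in the Grothendieck ring of varieties; compare [Wy].

**Lemma 3.2.** *The variety $R_d$ is Tate.*

*Proof.* Let $J=\{(x,\varphi)\in A\times\mathfrak g:\varphi\cdot x=0\}$. The variety
$$\{(x,\xi,\varphi):\langle\xi,\varphi\cdot x\rangle=1\}$$
is a torsor under a vector bundle both over $(A\times A^*)\setminus R_d$ and over $(A\times\mathfrak g)\setminus J$. So it suffices to show that $J$ is Tate.

Stratify $\mathfrak g/\!\!/G_d$ by the number $l$ of distinct eigenvalues of $\varphi$ on $\mathbb C^d$ and by the dimension vectors of the generalized eigenspaces. Each stratum has a cover as in Lemma 2.1(c) by the space $\mathrm{Conf}_l(\mathbb A^1)$ of $l$ distinct ordered points. That space is Tate, by induction on $l$ and Lemma 2.1(a).

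The pullback of $\mathfrak g$ to this cover is $\mathrm{Conf}_l(\mathbb A^1)\times\Omega$. Here $\Omega$ parametrizes graded decompositions of $\mathbb C^d$ into $l$ summands of the given dimensions, with a graded nilpotent endomorphism of each summand. The group $G_d$ has finitely many orbits on $\Omega$. The stabilizers are unit groups of algebras, so they are connected and each orbit $O$ is Tate.

Over $\mathrm{Conf}_l(\mathbb A^1)\times O$, the fibres of $J\to\mathfrak g$ are linear spaces whose dimension depends only on the Jordan type. They therefore form a vector bundle. Lemma 2.1 now shows that $J$ is Tate. ∎

To remove the non-simple modules we must deal with jumps in the dimension of extension spaces. We do this by keeping track of socles. A related stratification is used for dimension estimates in [CB, §6].

Fix nonzero dimension vectors $d^1,\dots,d^r$. Let $B\subset\prod_i R^s_{d^i}$ be the space of tuples $S=(S_1,\dots,S_r)$ of pairwise non-isomorphic simple modules. For $n\in\mathbb N^r$ put $d(n)=\sum n_id^i$ and
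$$R(n)=\Big\{(S,E)\in B\times R_{d(n)}:\ E\text{ has semisimplification }\bigoplus S_i^{n_i}\Big\}.$$
This is a closed subset of $B\times R_{d(n)}$.

**Lemma 3.3.** *If $B$ is Tate, then every $R(n)$ is Tate.*

*Proof.* By semicontinuity, $R(n)$ is stratified by the subsets
$$R(n,a)=\{(S,E):\dim\operatorname{Hom}(S_i,E)=a_i\text{ for all }i\},\qquad 0\le a\le n.$$
We prove that $R(n,a)$ is Tate by induction on $|n|$ and, for fixed $n$, by descending induction on $|a|$. We have $R(0,0)=B$, and $R(n,0)=\emptyset$ for $n\neq0$. So assume $a\ne0$.

Write $S^a=\bigoplus S_i^{a_i}$. Let $\Phi$ be the variety of triples $(S,E,\phi)$ with $(S,E)\in R(n)$ and $\phi:S^a\to E$ an injective module map. We describe $\Phi$ in two ways.

*First description.* The group $G_{d(n)}$ acts transitively on graded linear injections $\mathbb C^{d(a)}\to\mathbb C^{d(n)}$, with connected stabilizer $H$. Let $\Phi_0\subset\Phi$ be the locus where $\phi$ is the standard inclusion. Then $G_{d(n)}\times\Phi_0\to\Phi$ is an $H$-torsor.

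A point of $\Phi_0$ is a block triangular module. Its diagonal blocks are $F=S^a$ and a module $E'$ with $(S,E')\in R(n-a)$. Its off-diagonal blocks $\beta_h:E'_{s(h)}\to F_{t(h)}$ are indexed by the arrows $h$ of the doubled quiver. The preprojective relation is the linear condition
$$\partial\beta:=\sum_h\operatorname{sgn}(h)\,\big(F_h\beta_{\bar h}+\beta_hE'_{\bar h}\big)=0$$
in the space of graded linear maps $E'\to F$. Here $\bar h$ is the opposite arrow and $\operatorname{sgn}(\bar h)=-\operatorname{sgn}(h)$. For a graded linear map $\psi:F\to E'$ we have
$$\operatorname{tr}(\psi\,\partial\beta)=\sum_h\operatorname{sgn}(h)\operatorname{tr}\big((\psi F_h-E'_h\psi)\beta_{\bar h}\big).$$
So $\operatorname{coker}\partial$ is dual to the space of module maps $F\to E'$. Over $R(n-a,b)$ this space has constant dimension $\sum a_ib_i$.

Thus $\Phi_0$ is a vector bundle over each $R(n-a,b)$. By induction on $|n|$, the space $\Phi_0$ is Tate. Hence so is $\Phi$.

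*Second description.* Over $R(n,b)$, the spaces $\operatorname{Hom}(S_i,E)$ form vector bundles of ranks $b_i$. By Schur's lemma, an injection $\phi$ is a choice of $a_i$ independent vectors in the $i$-th bundle, for each $i$.

So the part $\Phi_b$ of $\Phi$ over $R(n,b)$ is empty unless $b\ge a$. For $b\geq a$ it is the quotient of a $\prod\mathrm{GL}_{b_i}$-torsor over $R(n,b)$ by a connected subgroup. By Lemma 2.1(d), it is then Tate if and only if $R(n,b)$ is.

By descending induction, $\Phi_b$ is Tate for all $b\ne a$. Since $\Phi$ is Tate, so is the remaining open stratum $\Phi_a$. Hence $R(n,a)$ is Tate. ∎

*Proof of Theorem 3.1.* We use induction on $|d|$. Stratify $X_d$ by representation type. Let $Z$ be the stratum of a non-simple type $(d^i,n_i)_{i=1}^r$. Let $C\subset\prod X^s_{d^i}$ be the locus of pairwise non-isomorphic tuples.

Each $X^s_{d^i}$ is Tate by induction. Their product is stratified, according to which entries coincide, into $C$ and similar spaces with fewer factors. So $C$ is Tate, by induction on $r$. Then $B$ is Tate by Lemma 2.1(d), and $R(n)$ is Tate by Lemma 3.3. The map $R(n)\to C\times_{X_d}R_d$ is a torsor under a connected group, so its target is Tate.

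The map $\prod X_{d^i}\to X_d$ sending $(x_i)$ to $\bigoplus x_i^{n_i}$ is finite, since it is an equivariant map of cones and only the vertex maps to the vertex. Counting simple summands shows that the preimage of $Z$ is $C$. The fibres of $C\to Z$ are the orbits of the group of permutations preserving the list $(d^i,n_i)$. By Lemma 2.1(c), the preimage of $Z$ in $R_d$ is Tate.

It follows that $R_d\setminus R_d^s$ is Tate. By Lemma 3.2, $R_d^s$ is Tate. By Lemma 2.1(d), so is $X_d^s$. ∎

## 4. The moduli space along a stratum

We write $\mathfrak M,\mathcal M,U$ when $v$ is understood.

### 4.1. Charts and strata

Let $x\in Z_\tau$ correspond to $E=\bigoplus S_i^{n_i}$. Put
$$G=\operatorname{Aut}(E)=\prod\mathrm{GL}_{n_i},\qquad V=\operatorname{Ext}^1(E,E).$$
The Serre pairings between $\operatorname{Ext}^1(S_i,S_j)$ and $\operatorname{Ext}^1(S_j,S_i)$ are perfect and skew-symmetric. Choose dual bases for $i\ne j$ and symplectic bases for $i=j$. This identifies $V$ with the space of $n$-dimensional representations of a doubled quiver, and the Yoneda square $\xi\mapsto\xi\circ\xi$ with its moment map $\mu$.

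Since $\dim\operatorname{Ext}^1(S_i,S_j)=2\delta_{ij}-\chi(v_i,v_j)$, the triple $(G,V,\mu)$ depends only on $\tau$. The same normal form is available over any extension field over which the $S_i$ are defined.

We use the following result.

**Local structure theorem** (Davison [Da, Theorem 5.11]). *The pointed spaces $(\mathcal M,x)$ and $(\mu^{-1}(0)/\!\!/G,0)$ have a common étale neighbourhood over which the stacks $\mathfrak M$ and $[\mu^{-1}(0)/G]$ become isomorphic. Here $\mu^{-1}(0)$ is the scheme-theoretic fibre.*

The theorem requires a Calabi–Yau structure in the dg sense. Since $\mathcal A$ is smooth and proper, our isomorphism of the Serre functor with $[2]$ lifts to such a structure by Kaledin's degeneration theorem [Ka2].

Write $V=V^G\oplus V'$ as $G$-modules. The space $V^G$ consists of scalar loops, which affect neither $\mu$ nor simplicity. Hence
$$\mu^{-1}(0)=V^G\times N,$$
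where $N\subset V'$ is a subscheme cut out by quadratic forms. Put $\Lambda=\Lambda_\tau=(N/\!\!/G)_{\rm red}$. The locus of simple modules in $V^G\times\Lambda$ has the form $V^G\times\Lambda^s$. The variety $\Lambda^s$ is smooth, and it is Tate by Theorem 3.1. By Poincaré duality,
$$\Gamma(\Lambda^s)\text{ is Tate.}\tag{4.1}$$

For $y\in\mathcal M$, let $\delta(y)$ be the dimension of the automorphism group of the corresponding polystable object. In the chart at $x$ we have $\delta\le\dim G$, with equality exactly on $V^G\times0$, because $G$ is connected. So the sets $\mathcal M_{\le m}=\{\delta\le m\}$ are open, and the sets $\mathcal M_{=m}$ are smooth. At $x$, the set $\mathcal M_{=\delta(x)}$ has dimension
$$\dim V^G=\sum_i\dim\operatorname{Ext}^1(S_i,S_i).$$
In particular $U=\mathcal M_{\le1}$ is smooth of even dimension $2-\chi(v,v)$. In the chart it corresponds to $V^G\times\Lambda^s$.

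Fix an ordering of each type $\tau$. Direct sum induces a proper morphism
$$q_\tau:\prod_i\mathcal M_{v_i}\to\mathcal M,\qquad (E_i)\mapsto\bigoplus E_i^{n_i}.$$
Let $C_\tau\subset\prod U_{v_i}$ be the locus of pairwise non-isomorphic tuples, and let $\iota_\tau$ be the restriction of $q_\tau$ to $C_\tau$. The group $\Sigma_\tau$ of permutations preserving the list $(v_i,n_i)$ acts freely on $C_\tau$.

The map $C_\tau/\Sigma_\tau\to\mathcal M_{=\delta(x)}$ is injective, and its source and target are smooth of the same local dimension. It is therefore an open immersion. Its image is $Z_\tau$. We conclude that there are finitely many strata, that each $\mathcal M_{=m}$ is a disjoint union of open and closed strata, and that $C_\tau\to Z_\tau$ is a $\Sigma_\tau$-torsor.

### 4.2. Degeneration to the normal cone

**Proposition 4.1.** *Let $Z=Z_\tau\subset\mathcal M_{=m}$. There are a reduced space $D$ over $\mathbb A^1$, an open subset $D^s\subset D$, and a closed subspace $Z\times\mathbb A^1\subset D$ with the following properties.*

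* (a) *The fibre of $(D,D^s,Z\times\mathbb A^1)$ over $1$ is $(\mathcal M_{\le m},U,Z)$.*
* (b) *Étale locally along $Z\times\mathbb A^1$, this triple is isomorphic over $\mathbb A^1$ to $(\Lambda,\Lambda^s,0)\times V^G\times\mathbb A^1$.*
* (c) *The fibre $D_0$ has a retraction to $Z$. For each connected component $C$ of $C_\tau$ there are a connected variety $P$ and a smooth morphism $P\to C$, surjective on étale fundamental groups, such that*
$$(D_0,D_0^s,Z)\times_ZP\simeq(\Lambda,\Lambda^s,0)\times P.$$

*Proof.* Let $\mathfrak Z\subset\pi^{-1}(Z)$ be the reduced substack of points with stabilizer of dimension $m$. In a chart it is $[V^G/G]$. So it is a gerbe over $Z$, and it is closed in the open substack $\pi^{-1}(\mathcal M_{\le m})$ of $\mathfrak M$. Let $I$ be its ideal there, and form the deformation to the normal cone
$$\mathfrak D=\operatorname{Spec}\bigoplus_{l\in\mathbb Z}I^lt^{-l},\qquad I^l=\mathcal O\ \text{ for }l\le0 .$$
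Let $D$ be the reduction of its good moduli space $\operatorname{Spec}\bigoplus\pi_*(I^l)t^{-l}$. Let $D^s$ be the locus where the closed point of the fibre of $\mathfrak D$ has a one-dimensional stabilizer.

Part (a) is clear. Since $N$ is a cone, in a chart $\mathfrak D$ is $[V^G\times N\times\mathbb A^1/G]$, mapping to $[V^G\times N/G]$ by $(u,y,t)\mapsto(u,ty)$. This proves (b) and the openness of $D^s$.

The stack $\mathfrak D_0$ is the normal cone of $\mathfrak Z$. Its projection to $\mathfrak Z$ gives the retraction. We describe its fibre at a field-valued point $E$ of $\mathfrak Z$ intrinsically.

The tangent space to $\mathfrak M$ at $E$ is $\operatorname{Ext}^1(E,E)$. The chart shows that the normal space to $\mathfrak Z$ is the quotient of this space by its $\operatorname{Aut}(E)$-invariants, and that the fibre of the normal cone is a form of $N$ inside the normal space. Because $N$ is defined by quadratic forms, a geometric tangent vector maps into $N$ if and only if it extends to a second-order deformation. The obstruction to such an extension is the Yoneda square [Li]. So the fibre of the normal cone has support
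$$\{\xi\in\operatorname{Ext}^1(E,E):\xi\circ\xi=0\}\big/\operatorname{Ext}^1(E,E)^{\operatorname{Aut}(E)}.\tag{4.2}$$
The corresponding fibre of $D_0\to Z$ is the affine quotient of (4.2) by $\operatorname{Aut}(E)$.

Let $K$ be the function field of $C$. The stack of stable objects over each $U_{v_i}$ is a $\mathbb G_m$-gerbe, and so gives a Brauer class over $K$. Let $K'$ be the function field of a product of Severi–Brauer varieties for these $r$ classes. Then $K$ is algebraically closed in $K'$, and the objects $S_1,\dots,S_r$ are defined over $K'$.

Choose bases of the Ext groups over $K'$ as in §4.1. For $E=\bigoplus S_i^{n_i}$ they identify (4.2) with $(N_{\rm red})_{K'}$, equivariantly for $G_{K'}$. Taking quotients gives the isomorphism in (c) over $K'$.

Spread this out to a connected variety $P$, smooth over $C$, with function field $K'$. Since $K$ is algebraically closed in $K'$, every connected finite étale cover of $C$ stays connected over $P$. This is the required surjectivity. ∎

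**Corollary 4.2.** *The motive $\iota_\tau^*j_*\mathbb Q$ on $C_\tau$ is Tate. It vanishes if $\Lambda_\tau^s=\emptyset$.*

*Proof.* Fix a component $C$ of $C_\tau$. Push $\mathbb Q$ forward along $D^s\hookrightarrow D$, and let $F$ be the pullback of the result to $C\times\mathbb A^1$.

By (b), smooth base change and Lemma 2.2, $F$ is étale locally constant with value $\Gamma(\Lambda^s)$. This value is Tate by (4.1). Property (b) also shows that the formation of $F$ commutes with restriction to the fibres over $0$ and $1$.

By (c) and smooth base change, the pullback of $F$ along $P\to C\times\{0\}\subset C\times\mathbb A^1$ is constant with value $\Gamma(\Lambda^s)$. Lemma 2.3 shows that $F$ is Tate. Now restrict to $C\times\{1\}$. ∎

## 5. The stable locus

The next proposition is essentially due to Markman, Marian–Zhao and Bülles, with the refinement of [FLV]; see also [FFZ, Propositions 3.2 and 5.2]. We include a proof that needs neither quasi-projectivity nor a universal family on $U$.

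**Proposition 5.1.** *Let $n=\dim U$. The natural map $\Gamma_c(U)\to\Gamma(U)$ factors through an object of $\mathcal T_{\varepsilon n}$.*

*Proof.* The case $n=0$ is trivial, so let $n\ge2$. Since $U$ is smooth, the $\mathbb G_m$-gerbe of stable objects has torsion class. It therefore comes from a gerbe $\mathcal U\to U$ banded by a finite group of roots of unity. The smooth Deligne–Mumford stack $\mathcal U$ has the same rational motive as $U$, and there is a universal object $\mathcal E$ on $\mathcal U\times Y$. On $\mathcal U\times\mathcal U$ put
$$\mathcal K=Rp_{13*}R\mathcal Hom(p_{12}^*\mathcal E,p_{23}^*\mathcal E),$$
where the projections are from $\mathcal U\times Y\times\mathcal U$. Let $\Delta$ be the preimage of the diagonal of $U$. We claim that
$$c_n(-\mathcal K)=[\Delta].\tag{5.1}$$

Off $\Delta$, the complex $\mathcal K$ is a vector bundle of rank $n-2$ in degree $1$. Near a point $(E,E)$ of $\Delta$ it is a complex
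$$\mathcal O\xrightarrow{a}\mathcal O^n\xrightarrow{b}\mathcal O,$$
with $a$ and $b$ vanishing on $\Delta$. Their derivatives in a normal direction $\xi\in\operatorname{Ext}^1(E,E)$ are given by Yoneda multiplication by $\xi$. By Serre duality, the entries of $a$ generate the ideal of $\Delta$, and so do the entries of $b$.

Blow up $\Delta$, with exceptional divisor $\Theta$, and let $\mathcal K'$ be the derived pullback of $\mathcal K$. Locally, $a$ gives a subbundle $\mathcal O(\Theta)\subset\mathcal O^n$, and $b$ gives a surjection $\mathcal O^n\to\mathcal O(-\Theta)$. Hence $H^0(\mathcal K')=0$ and $H^2(\mathcal K')=\mathcal O_\Theta\otimes L$, and there is an exact sequence
$$0\to\mathcal O_\Theta(\Theta)\otimes L\to H^1(\mathcal K')\to\mathcal W\to0$$
with $\mathcal W$ locally free of rank $n-2$. Here $L$ is pulled back from the line bundle on $\Delta$ of homomorphisms between the two universal objects. It is torsion, so it does not affect rational Chern classes. Therefore
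$$c(-\mathcal K')=c(\mathcal W)(1-\Theta^2),\qquad c_n(-\mathcal K')=-c_{n-2}(\mathcal W)\,\Theta^2 .$$
Restrict to a fibre $\mathbb P^{n-1}$ of $\Theta\to\Delta$, with hyperplane class $h$. There $\Theta=-h$ and $c(\mathcal W)=(1-h^2)^{-1}$. As $n$ is even, $-c_{n-2}(\mathcal W)\,\Theta$ has degree one on the fibre. Pushing forward proves (5.1).

Let $J_l\subset\mathrm{CH}^*(U\times U)$ be the span of the composites $\gamma'\circ\gamma$ with $\gamma\in\mathrm{CH}^*(U\times Y^l)$ and $\gamma'\in\mathrm{CH}^*(Y^l\times U)$. We have $J_l\subset J_{l+1}$, and the projection formula gives $J_l\cdot J_{l'}\subset J_{l+l'}$. By Grothendieck–Riemann–Roch [To],
$$\operatorname{ch}(\mathcal K)=p_{13*}\big(p_{12}^*\operatorname{ch}(\mathcal E^\vee)\cdot p_{23}^*\operatorname{ch}(\mathcal E)\cdot\operatorname{td}Y\big),$$
so each $\operatorname{ch}_i(\mathcal K)$ lies in $J_1$. The class $c_n(-\mathcal K)$ is a polynomial of weighted degree $n$ in the $\operatorname{ch}_i(\mathcal K)$ with $i\ge1$. Hence the diagonal lies in $J_n$.

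Suppose $H^{\rm odd}(Y)=0$. The same formula shows that the cohomology class of $\operatorname{ch}_1(\mathcal K)$ has no component in $H^1(U)\otimes H^1(U)$. For a smooth compactification $\bar U$, the map $H^1(\bar U)\to H^1(U)$ is injective. So an extension of this divisor class to $\bar U\times\bar U$ has no such component either. On each connected component it is therefore a sum of pullbacks from the two factors. Thus $\operatorname{ch}_1(\mathcal K)\in J_0$, and the diagonal lies in $J_{n/2}$.

Finally, $\operatorname{Hom}(\Gamma_c(U),\Gamma(U))=\mathrm{CH}^n(U\times U)$, and the natural map corresponds to the diagonal. A morphism whose class lies in $J_l$ factors through a finite sum of objects $\Gamma(Y^l)(a)[2a]$. ∎

**Theorem 5.2.** *For all $v$ and $\tau$ for which these spaces are nonempty,*
$$\Gamma_c(U_v)\in\mathcal T_{\varepsilon\dim U_v},\qquad \Gamma_c(C_\tau)\in\mathcal T_{\varepsilon\dim C_\tau}.$$

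*Proof.* We begin with two observations.

1. The first assertion for all $v_i$ occurring in $\tau$ implies the second for $\tau$. To see this, stratify $\prod U_{v_i}$ by coincidences and use induction on the number of factors.
2. Suppose $F\in\mathrm{DM}(Z_\tau)$ has Tate pullback to $C_\tau$. Then $\Gamma_c(Z_\tau,F)$ is a summand of $\Gamma_c(C_\tau,\iota_\tau^*F)$. So it lies in the thick subcategory generated by the twists of $\Gamma_c(C_\tau)$.

We prove the first assertion by induction on $n=\dim U_v$. Since $\mathcal M$ is proper, there is a triangle
$$\Gamma_c(U)\to\Gamma(U)\to\Gamma_c\big(\mathcal M\setminus U,\ j_*\mathbb Q\big).$$
The third term is an iterated extension of the objects $\Gamma_c(Z_\tau,j_*\mathbb Q)$, for the non-stable types $\tau$. By Corollary 4.2, only types with $\Lambda^s_\tau\ne\emptyset$ contribute.

For such a type, $\Lambda^s_\tau$ is $\mathbb G_m$-invariant and misses the vertex. So it has positive dimension, and the chart gives
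$$\sum_i\dim U_{v_i}=\dim C_\tau<n .$$
By induction, Corollary 4.2 and the two observations, the third term lies in $\mathcal T_{\varepsilon n}$.

Thus $\Gamma_c(U)\to\Gamma(U)$ is an isomorphism in the Verdier quotient $\mathrm{DM}(\mathbb C)/\mathcal T_{\varepsilon n}$. By Proposition 5.1 it is also zero there. So $\Gamma_c(U)$ vanishes in the quotient. Since $\mathcal T_{\varepsilon n}$ is thick, it contains $\Gamma_c(U)$. ∎

## 6. Stratified Tate motives and intersection cohomology

Let $X\subset\mathcal M$ be a locally closed union of strata. Let $\mathcal S(X)\subset\mathrm{DM}(X)$ be the thick subcategory of objects whose pullback to $C_\tau$ is Tate for every $Z_\tau\subset X$.

These categories are preserved by restriction and by extension by zero. Since $C_\tau\to Z_\tau$ is a torsor under a finite group, $\mathcal S(X)$ is generated by the objects $\iota_{\tau!}\mathbb Q(a)$. With $k=\varepsilon\dim\mathcal M$, Theorem 5.2 gives
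$$\Gamma(\mathcal M,F)\in\mathcal T_k\quad\text{for all }F\in\mathcal S(\mathcal M).\tag{6.1}$$

The next statement is a variant of the Whitney–Tate property of Soergel–Wendt [SW].

**Proposition 6.1.** *The categories $\mathcal S(X)$ are preserved by Verdier duality. Hence they are preserved by $u^*,u_*,u^!,u_!$ for inclusions $u$ of locally closed unions of strata.*

*Proof.* Duality commutes with open restriction and with closed pushforward. So it suffices to treat $X=\mathcal M$.

First, we claim that $q_{\tau*}(\boxtimes_iF_i)\in\mathcal S(\mathcal M)$ whenever $F_i\in\mathcal S(\mathcal M_{v_i})$. We may assume $F_i=\iota_{\tau_i!}\mathbb Q$. The object is then the $!$-pushforward of $\mathbb Q$ from $\prod_iC_{\tau_i}$. This product is stratified by coincidences among the stable objects. Each piece is some $C_{\tau'}$, mapping to $\mathcal M$ by $\iota_{\tau'}$. The claim follows.

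Next, the twists of the objects $q_{\tau*}(\boxtimes_i\,j_!\mathbb Q_{U_{v_i}})$ generate $\mathcal S(\mathcal M)$. Indeed, such an object is an iterated extension of $\iota_{\tau!}\mathbb Q$ and of objects $\iota_{\tau'!}\mathbb Q$ in which $\tau'$ has fewer entries.

Duality commutes with proper pushforward and with external products [JY]. So the dual of this generator is a twist and shift of $q_{\tau*}(\boxtimes_i\,j_*\mathbb Q_{U_{v_i}})$. This lies in $\mathcal S(\mathcal M)$ by Corollary 4.2 and the claim. ∎

*Proof of Theorem A(1).* Let $u:X\hookrightarrow\mathcal M$ be the inclusion. Apply (6.1) to $u_!\mathbb Q$ and $u_*\mathbb Q$, and dualize. ∎

### Weights

We use the Chow weight structure of Hébert and Bondarko [He, Bo2]. It extends to spaces by gluing along a stratification by schemes. We need the following standard properties.

* (W1) There are no nonzero maps from objects of weight $\le0$ to objects of weight $\ge1$. The shift $[1]$ raises weights by one.
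* (W2) The functors $f^*,f_!$ preserve weights $\le0$, and $f^!,f_*$ preserve weights $\ge0$. These two conditions can be tested by $*$-restriction and $!$-restriction, respectively, to the pieces of a stratification.
* (W3) If $p$ is proper with smooth source, then $p_*\mathbb Q(a)[2a]$ has weight zero. On a scheme, every object of weight zero is a summand of a sum of these.
* (W4) A thick subcategory generated by objects of weight zero inherits the weight structure. Its objects of weight zero are the summands of finite sums of the generators. See [Bo1, §§4.3, 5.2] and [FFZ, Proposition 2.2].

Every morphism between the restrictions of two weight-zero objects $F,F'$ to an open subset extends to a morphism $F\to F'$. Indeed, if $i$ is the inclusion of the closed complement, the obstruction lies in $\operatorname{Hom}(i^*F,i^!F'[1])=0$.

Call a local system $L$ on $Z_\tau$ *admissible* if it is trivial on each component of $C_\tau$. It is then a summand of a sum of copies of $\iota_{\tau*}\mathbb Q$ on $Z_\tau$. We regard it as an Artin motive, of weight zero, in $\mathcal S(Z_\tau)$. Morphisms of such motives are the same as morphisms of local systems.

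The following construction uses the idea of Wildeshaus's minimal extensions [Wi].

**Proposition 6.2.** *Let $L$ be admissible on $Z_\tau\subset\mathcal M_{=m}$. There is an object $I(L)\in\mathcal S(\mathcal M)$ of weight zero whose restriction to $\mathcal M_{\le m}$ is $L$, extended by zero. Its Betti realization is $\mathrm{IC}(\bar Z_\tau,L)[-\dim Z_\tau]$.*

*Proof.* We extend across one set $\mathcal M_{=m'}$ at a time. Suppose that $I'$ has been constructed on $\mathcal M_{\le m'-1}$. Let $u$ and $i$ be the inclusions of $\mathcal M_{\le m'-1}$ and of $Z'=\mathcal M_{=m'}$ in $\mathcal M_{\le m'}$.

*Existence of an extension of weight zero.* By Proposition 6.1 and (W4), there is a triangle $A\to i^*u_*I'\to B$ in $\mathcal S(Z')$, with $A$ of weights $\le0$ and $B$ of weights $\ge1$. Let $I$ be the fibre of $u_*I'\to i_*B$. Then $u^*I=I'$, $i^*I=A$ and $i^!I=B[-1]$. So $I$ has weight zero and lies in $\mathcal S(\mathcal M_{\le m'})$.

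Remove from $I$ nonzero summands of the form $i_*R(a)[2a]$, with $R$ admissible, until none is left. This terminates, because each removal lowers the total rank of the realization on some component of $Z'$.

*The realization.* By (W4) we can choose maps $A_0\to i^!I$ and $i^*I\to B_0$ such that the first has cone of weights $\ge1$ and the second has fibre of weights $\le-1$. We may take $A_0$ and $B_0$ to be finite sums of objects $R(a)[2a]$ with $R$ admissible. Consider the composite
$$A_0\to i^!I\to i^*I\to B_0 .$$
Every component $R(a)[2a]\to R'(a)[2a]$ between equal twists is zero. Otherwise, since local systems with finite monodromy are semisimple, $I$ would have a summand of the excluded form. Different twists are realized in different cohomological degrees. So the composite is zero on the cohomology sheaves of the realization.

Restrict to a point $z\in Z'$ and take Hodge realizations in degree $l$:
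$$H^l(A_0)_z\to H^l(i^!I)_z\xrightarrow{\ \theta\ }H^l(i^*I)_z\to H^l(B_0)_z .$$
The cokernel of the first map has weights $>l$, and the target of $\theta$ has weights $\le l$. So the image of $\theta$ is the image of $H^l(A_0)_z$, which is pure of weight $l$. The kernel of the last map has weights $<l$, so this image injects into $H^l(B_0)_z$. Since the composite is zero, $\theta=0$.

By (W3) and the decomposition theorem, the realization of $I$ is étale locally a sum of shifted simple perverse sheaves. A summand supported in $Z'$ would force $\theta\ne0$ for some $z$ and $l$. So there is none. Up to the shift by $\dim Z_\tau$, the realization of $I$ is therefore the intermediate extension of that of $I'$. ∎

*Proof of Theorem A(2).* The open strata are those for which $\Lambda_\tau$ is a point. Their union is smooth and dense. Take the sum of the objects $\Gamma(\mathcal M,I(\mathbb Q_{Z_\tau}))$ over the open strata. Its realization is $IH^*(\mathcal M)$. It has weight zero because $\mathcal M$ is proper, so it is a Chow motive. It lies in $\mathcal T_k$ by (6.1). ∎

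## 7. Crepant resolutions

In this section $\mathcal M$ has its reduced structure. Reduced affine quiver varieties are normal [CB] and have symplectic singularities [BS, Theorem 1.2]. By the charts, the same holds étale locally for $\mathcal M$.

Let $f:\widetilde{\mathcal M}\to\mathcal M$ be as in Theorem A(3). We may assume that $\widetilde{\mathcal M}$ is connected, of dimension $n$. Étale locally on its image, $f$ is a projective symplectic resolution. It is therefore semismall [Ka1, Lemma 2.11]:
$$2\operatorname{codim}F\ge\operatorname{codim}f(F)\quad\text{for every irreducible closed }F\subset\widetilde{\mathcal M}.\tag{7.1}$$
Call $T=f(F)$ *relevant* if equality holds for some such $F$. The decomposition theorem for semismall maps (see [dCM]) gives a canonical decomposition
$$Rf_*\mathbb Q[n]=\bigoplus_{T\text{ relevant}}\mathrm{IC}(T,L_T).\tag{7.2}$$
Here $L_T$ is the permutation local system on the components of dimension $\frac12\operatorname{codim}T$ of a general fibre over $T$.

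We control $L_T$ by comparing $f$ with a functorial resolution.

**Lemma 7.1.** *Let $Z=Z_\tau\subset\mathcal M_{=m}$ be a stratum that is not open. There is a resolution $\rho:W\to\mathcal M_{\le m}$ with the following properties.*

* *The set $\rho^{-1}(Z)$ is a divisor, and it is an étale locally trivial fibre bundle over $Z$.*
* *The finite étale cover of $Z$ parametrizing the irreducible components of the fibres is trivial over each component of $C_\tau$.*

*Proof.* Take the space $D$ of Proposition 4.1. Apply functorial resolution to $D$, and then functorial principalization to the pullback of the ideal of $Z\times\mathbb A^1$ [Ko, Theorems 3.35 and 3.36]. Both procedures commute with smooth morphisms, so they apply to algebraic spaces. Let $W_\Lambda$ be the result of the same construction for the pair $(\Lambda,0)$.

By Proposition 4.1(b), the resolution of $D$ is locally $W_\Lambda\times V^G\times\mathbb A^1$. So the preimage of $Z\times\mathbb A^1$ is a divisor and an étale locally trivial bundle. Moreover, the construction commutes with restriction to the fibres $D_t$.

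The components of the fibres of this bundle form a finite étale cover of $Z\times\mathbb A^1$. By Proposition 4.1(c) and functoriality, the resolution of $D_0$ pulls back over $P$ to $W_\Lambda\times P$. So the cover is trivial over $P$, and hence over $C\times\mathbb A^1$. Take for $W$ the fibre over $t=1$. ∎

**Lemma 7.2.** *Every relevant $T$ is the closure of a connected component of a stratum $Z_\tau$. The local system $L_T$ extends to an admissible local system on $Z_\tau$, zero on the other components.*

*Proof.* If $T$ has codimension zero, then $L_T=\mathbb Q$ and the statement is clear. Otherwise write $T=f(F)$, with $\operatorname{codim}F=c>0$ and $\operatorname{codim}T=2c$.

Let $Z$ be the component of a stratum $Z_\tau$ that contains the generic point of $T$. Let $e$ be the codimension of $T$ in $\bar Z$, so that $\operatorname{codim}Z=2c-e$. The stratum is not open, because $f$ is an isomorphism over the smooth locus. Let $\rho:W\to\mathcal M_{\le m}$ be as in Lemma 7.1.

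For a divisorial valuation $\nu$ over $\mathcal M$, let $A(\nu)$ be its log discrepancy. On a smooth variety, the log discrepancy is at least the codimension of the centre. Since $f$ is crepant, (7.1) gives
$$A(E)\ge\tfrac12\operatorname{codim}Z=c-\tfrac e2$$
for every irreducible component $E$ of $\rho^{-1}(Z)$. Here we use that $E$ dominates $Z$, by local triviality.

Let $\nu_F$ be the valuation obtained by blowing up the generic point of $F$. Then $A(\nu_F)=c$. Its centre on $W$ lies in $\rho^{-1}(T\cap Z)$. So this centre has codimension $b\ge e+1$ and is contained in some component $E$ as above.

The divisor $K_{W/\mathcal M}$ is effective, since $\mathcal M$ has canonical singularities. Its coefficient along $E$ is $A(E)-1$. Therefore
$$c=A(\nu_F)\ \ge\ b+A(E)-1\ \ge\ (e+1)+\big(c-\tfrac e2\big)-1=c+\tfrac e2 .$$
It follows that $e=0$ and $b=1$. Thus $T=\bar Z$ and $\nu_F=\operatorname{ord}_E$.

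We obtain an injection $F\mapsto E$, since $F$ is the centre of $\operatorname{ord}_E$ on $\widetilde{\mathcal M}$. The argument is valid after any étale base change on $\mathcal M$, and the injection is compatible with such base changes.

Pass to the strict henselization at the generic point $\eta$ of $T$. We get a Galois-equivariant injection from the $c$-dimensional components of $f^{-1}(\bar\eta)$ to the components of $\rho^{-1}(\bar\eta)$. By Lemma 7.1, $L_T$ extends to $Z$ and is admissible. ∎

*Proof of Theorem A(3).* We use the following fact, as in [dCM]. Let $p:A\to O$ and $p':A'\to O$ be proper, with $A$ and $A'$ smooth of even dimensions $2a$ and $2a'$. Base change and adjunction give
$$\operatorname{Hom}_{\mathrm{DM}(O)}\big(p_*\mathbb Q(a)[2a],\ p'_*\mathbb Q(a')[2a']\big)=\mathrm{CH}_{a+a'}(A\times_OA').$$
On this group, Betti realization is the cycle map to $H^{BM}_{2(a+a')}(A\times_OA')$. It is bijective if $\dim A\times_OA'\le a+a'$.

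By (7.1), this dimension bound holds for the pair $(\widetilde{\mathcal M},\widetilde{\mathcal M})$ over any open subset of $\mathcal M$. It also holds for $(\widetilde{\mathcal M},C_\tau)$ and $(C_\tau,\widetilde{\mathcal M})$ over $\mathcal M_{\le m}$, where $Z_\tau\subset\mathcal M_{=m}$.

In particular, (7.2) lifts to a decomposition $f_*\mathbb Q=\bigoplus_TH_T$ in $\mathrm{DM}(\mathcal M)$. Each $H_T$ has weight zero, and $\operatorname{End}(H_T)=\operatorname{End}(L_T)$.

Fix a relevant $T$ of codimension $2c$, and let $Z_\tau\subset\mathcal M_{=m}$ be the stratum given by Lemma 7.2. Over $\mathcal M_{\le m}$, the motives $H_T$ and $L_T(-c)[-2c]$ have isomorphic realizations. Since $L_T$ is a summand of a sum of copies of $\iota_{\tau*}\mathbb Q$, this isomorphism and its inverse lift to morphisms of motives. As all objects involved have weight zero, the lifts extend to morphisms on $\mathcal M$:
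$$H_T\to I(L_T)(-c)[-2c]\to H_T .$$
The composite induces the identity of $L_T$, so it is the identity of $H_T$. Hence $H_T$ is a summand of an object of $\mathcal S(\mathcal M)$.

Thus $f_*\mathbb Q\in\mathcal S(\mathcal M)$. By (6.1), $\mathfrak h(\widetilde{\mathcal M})=\Gamma(\mathcal M,f_*\mathbb Q)$ lies in $\mathcal T_k$. ∎

*Proof of Corollary B.* By (W4), the Hodge conjecture for $Y^k$ implies it for every Chow motive in $\mathcal T_k$. This proves the first assertion.

The motive $M_c(X)$ lies in $\mathcal T_k$ and has weights $\ge0$. By (W4), there are a Chow motive $H\in\mathcal T_k$ and a map $H\to M_c(X)$ whose cone has weights $\ge1$. In Hodge realization, $H$ surjects onto the lowest weight part $W_{-2l}H^{BM}_{2l}(X)$.

Polarizable pure Hodge structures are semisimple, so a Hodge class in $H^{BM}_{2l}(X)$ lifts to a Hodge class on $H$. That class is induced by a morphism $\mathbb Q(l)[2l]\to H$. The composite to $M_c(X)$ is the required element of $\operatorname{Hom}(\mathbb Q(l)[2l],M_c(X))=\mathrm{CH}_l(X)$. ∎
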